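\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\sc Simple Extensions without the\\ Substitution Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure is simple if every proper subset with at least two points is split by some point outside it. Brignall, Ru\v{s}kuc and Vatter determined how many points must be added, in the worst case, to make a tournament, graph, oriented graph, digraph, permutation, poset or structure of higher arity simple. We give short, self-contained proofs of all seven bounds. For the first four classes we insert the vertices one at a time and count the forbidden choices. For permutations and posets we show that one new point disposes of two disjoint minimal intervals, and that two new points suffice when there is no such pair. The substitution decomposition is never used.
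\end{abstract}

\section{Introduction}

Simple structures, also known as prime, primitive or indecomposable structures, are the pieces from which graphs, posets and permutations are assembled by substitution. In each of these classes every structure is also contained in a simple one, and it is natural to ask how many extra points this takes.

The first answers date from the early 1970s. Erd\H{o}s, Fried, Hajnal and Milner~\cite{EFHM} showed that two points suffice for a tournament, Moon~\cite{Moon} and Erd\H{o}s, Hajnal and Milner~\cite{EHM} decided when one is enough, and Sumner~\cite{Sumner} treated complete graphs. The general answer is as follows. All structures in this paper are finite.

\begin{theorem}[Brignall, Ru\v{s}kuc and Vatter~\cite{BRV}]\label{main}
Every structure with $n$ points in one of the classes below has a simple extension in the same class with at most $f(n)$ additional points.
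\begin{center}
\upshape
\begin{tabular}{ll}
Class & $f(n)$\\ \hline
tournaments & $2$\\
graphs & $\lceil\log_2(n+1)\rceil$\\
oriented graphs & $\lceil\log_3(n+1)\rceil$\\
digraphs & $\lceil\log_4(n+1)\rceil$\\
permutations & $\lceil (n+1)/2\rceil$\\
posets & $\lceil (n+1)/2\rceil$\\
all structures in a language with a relation of arity at least $3$ & $1$
\end{tabular}
\end{center}
Each bound is attained for every $n\ge3$, where $n$ is odd in the case of tournaments.
\end{theorem}

For binary structures, the proofs in~\cite{BRV} rest on induction through the substitution decomposition, with separate arguments for its degenerate cases. For permutations and posets the induction carries two and four auxiliary extensions respectively, each with distinguished points. Boussa\"{\i}ri and Ille~\cite{BI1,BI2} later found the exact number of points needed by each graph, and with Woodrow~\cite{BIW} they extended this to $2$-structures, which include tournaments and digraphs. These sharper results also use the decomposition tree. For permutations and posets we know of no later proof.

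Our purpose is to prove Theorem~\ref{main} directly from the definitions. The remainder of this section sets up notation and proves an insertion lemma, which is applied to tournaments in Section~\ref{tournaments} and to graphs, oriented graphs and digraphs in Section~\ref{graphs}. Permutations and posets are handled by a single induction in Section~\ref{posets}. Section~\ref{arity} deals with higher arity, and Section~\ref{remarks} contains some remarks. The arguments for tightness are the standard ones (compare~\cite{BRV,BI1}) and are included for completeness.

We identify a relational structure with its ground set, and a subset with the substructure it induces. An \emph{extension} of $A$ is a structure having $A$ as a substructure, and $A+v$ denotes an extension by one point $v$. A permutation is a set with two linear orders, \emph{position} and \emph{value}.

A set $I\subseteq A$ is an \emph{interval} if, in any tuple with an entry outside $I$, replacing one entry from $I$ by another point of $I$ does not affect which relations hold of the tuple. In a permutation, the intervals are the sets that are contiguous in both position and value. We call an interval \emph{nontrivial} if it has at least two points; the ground set is allowed. A structure is \emph{simple} if it has no nontrivial interval other than its ground set. In particular there is nothing to prove when $n=1$.

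Until Section~\ref{arity} all relations are binary. The \emph{type} $\tau(u,v)$ of a pair of distinct points records which relations hold of $(u,v)$ and which hold of $(v,u)$. It determines its \emph{reverse} $\tau(v,u)$. The \emph{trace} of $v$ on a set $Y\not\ni v$ is the function $y\mapsto\tau(v,y)$ on $Y$, and $v$ \emph{splits} $Y$ if this function is not constant. Thus $I$ is an interval exactly when no outside point splits it, or equivalently when all points of $I$ have the same trace on the complement of $I$.

The following facts are standard; for (c), compare Ehrenfeucht and Rozenberg~\cite{ER}.

\begin{proposition}\label{basic}
Let $I$ and $J$ be intervals of a structure $A$.
\begin{enumerate}
\item[\textup{(a)}] For $C\subseteq A$, the set $I\cap C$ is an interval of $C$. Hence if $C$ is simple and $|I\cap C|\ge2$, then $C\subseteq I$.
\item[\textup{(b)}] The following are intervals of $A$: every interval of the substructure $I$; the set $I\cap J$; the set $I\cup J$, if $I$ meets $J$; and the set $I\setminus J$, if $J\not\subseteq I$.
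\item[\textup{(c)}] If $A$ is simple, $v$ splits $A$, and no pair $\{v,a\}$ is an interval of $A+v$, then $A+v$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) and the first three claims of (b) are immediate. For the last claim, fix $u\in J\setminus I$. If $x,y\in I\setminus J$ and $t\in I\cap J$, then $\tau(x,t)=\tau(x,u)=\tau(y,u)=\tau(y,t)$; and no point outside $I$ splits $I\setminus J$. In (c), a nontrivial interval of $A+v$ contains two points of $A$, hence all of $A$, and hence $v$.
\end{proof}

In tournaments, graphs, oriented graphs and digraphs, the types of different pairs can be chosen independently from a set of $q$ possibilities, where $q=2,2,3,4$ respectively. (Loops have no effect on intervals.) Fix one of these four classes. We call an extension $S=Y\cup B$ of $Y$, with $B$ the set of new points, \emph{good} if
\begin{center}
$S$ is simple, and the points of $B$ have distinct, nonconstant traces on $Y$.
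\end{center}
A \emph{twin} of $v$ in $Y+v$ is a point $y\in Y$ for which $\{v,y\}$ is an interval of $Y+v$. If $y$ and $y'$ are distinct twins of $v$, then $\tau(v,y)=\tau(y',y)$ and $\tau(v,y')=\tau(y,y')$, so
\begin{equation}\label{twins}
\tau(v,y')\text{ is the reverse of }\tau(v,y).
\end{equation}

Counting the simple one-point extensions of a simple structure is an ingredient of~\cite{BRV} and~\cite{BI2}. The next lemma does this when the trace of the new point on $Y$ is prescribed, which lets us use the count at every step.

\begin{lemma}\label{insert}
Let $S=Y\cup B$ be a good extension of a nonempty structure $Y$, with $|B|=m$. Given $Y+v$, let $T$ be the set of twins of $v$, and let $\varepsilon$ be $0$ if $v$ splits $Y$ and $1$ otherwise. The trace of $v$ on $B$ can be chosen to make $S+v$ simple in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] No point of $B$ has the same trace on $Y$ as $v$, and $|T|+\varepsilon<q^m$.
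\item[\textup{(ii)}] Some $b\in B$ has the same trace on $Y$ as $v$, $m\ge2$, and the trace of $v$ on $T$ omits one of the $q$ types.
\end{enumerate}
The structure $S+v$ is then a good extension of $Y+v$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{basic}(c). A pair $\{v,s\}$ can be an interval of $S+v$ only if $s\in T$, or if $s\in B$ has the same trace on $Y$ as $v$.

In case (i) there are $q^m$ possible traces on $B$. Avoid those of the points of $T$ and, if $\varepsilon=1$, the one that would make the trace of $v$ on $S$ constant.

In case (ii) the point $b$ is unique, and $v$ splits $Y$ because $b$ does. Let $\tau(b,v)$ be the omitted type. For $y\in T$ we have $\tau(b,y)=\tau(v,y)\ne\tau(b,v)$, so $b$ splits $\{v,y\}$. Now take another point $b'\in B$ and choose $\tau(b',v)\neq\tau(b',b)$, so that $b'$ splits $\{v,b\}$. The remaining types are arbitrary.

Finally, traces that are distinct and nonconstant on $Y$ remain so on $Y+v$.
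\end{proof}

\section{Tournaments}\label{tournaments}

We will use one observation twice: if $\{x,y\}$ is an interval of a tournament and $x\to y$, then the outdegree of $x$ exceeds that of $y$ by one.

\begin{theorem}
Every tournament has a simple extension with at most two additional vertices.
\end{theorem}

\begin{proof}
A tournament on two vertices extends to the cyclic triangle. For $n\ge3$ we show by induction that there is a good extension with two new vertices.

For $n=3$, consider the tournament on $\mathbb Z_5$ with $i\to i+1$ and $i\to i+2$. It contains both tournaments on three vertices, on $\{0,1,2\}$ and on $\{0,1,3\}$. All indegrees and outdegrees are $2$, so no pair is an interval, and every vertex splits every set of three or four others. It is therefore a good extension of both.

For $n\ge4$, write the tournament as $Y+v$ with $v$ of maximum outdegree, and take a good extension of $Y$ with $m=2$. By the observation, $v\to y$ for every twin $y$ of $v$. So the trace of $v$ on $T$ omits a type, and $|T|\le1$ by~\eqref{twins}. As $|T|+\varepsilon\le2<2^2$, one of the two cases of Lemma~\ref{insert} applies.
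\end{proof}

The bound is attained by the transitive tournament $a_1\to\dots\to a_n$ with $n\ge3$ odd. A single new vertex would have to split each pair $\{a_i,a_{i+1}\}$, and so would have the same type towards $a_1$ and $a_n$. Then $a_1$ is a source or $a_n$ is a sink, and the other vertices form an interval.

\section{Graphs, Oriented Graphs and Digraphs}\label{graphs}

In these classes the vertices may be inserted in any order. We enlarge $B$ whenever the number of vertices reaches a power of $q$.

\begin{theorem}
Let $q=2,3,4$ for graphs, oriented graphs and digraphs respectively. Every such structure on $n\ge2$ vertices has a good extension with $\lceil\log_q(n+1)\rceil$ additional vertices.
\end{theorem}

\begin{proof}
We use induction on $n$, starting with two vertices $x$ and $y$. For graphs, take a path on four vertices, in which $x$ and $y$ are the middle vertices if they are adjacent and the ends if they are not. For $q\ge3$, add one vertex $b$ with
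\[
\tau(b,x)\ne\tau(y,x)\quad\text{and}\quad \tau(b,y)\notin\{\tau(x,y),\tau(b,x)\}.
\]
Each of the three vertices then splits the other two, so the extension is good. Note that there are at least $(q-1)(q-2)\ge2$ choices for the trace of $b$.

Now let $n\ge3$, write the structure as $Y+v$, and take a good extension $S=Y\cup B$ of $Y$ with $m=|B|=\lceil\log_q n\rceil$.

If $n=q^m$, we first enlarge $B$. There are at least $|Y|$ nonconstant traces on $Y$, and $|Y|=q^m-1>m$ because $n\ge3$. So we may give a new vertex $u$ a nonconstant trace on $Y$ which no vertex of $B$ has. This vertex has at most $|Y|<q^m$ twins, so Lemma~\ref{insert}(i) makes $S+u$ simple. Then $S+u$ is again a good extension of $Y$, and we add $u$ to $B$.

In either case we now have $m=|B|=\lceil\log_q(n+1)\rceil$, and we insert $v$. We have $|T|+\varepsilon\le n<q^m$. By~\eqref{twins}, the trace of $v$ on $T$ takes at most two values, and at most one in a graph, so it omits a type. Hence Lemma~\ref{insert} applies, unless $B=\{b\}$ and $b$ has the same trace on $Y$ as $v$. But $m=1$ forces $n=3$ and $q=4$. Then $|Y|=2$, and the base case allows us to choose the trace of $b$ to differ from that of $v$.
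\end{proof}

The bound is attained by the edgeless structure on $n\ge3$ vertices. In a simple extension with $m$ new vertices, the old vertices must have distinct traces on the new ones, and none may be isolated. Thus $n\le q^m-1$.

\section{Permutations and Posets}\label{posets}

Here the types of different pairs are no longer independent, and we argue differently. To \emph{inflate} a point $x$ by a structure $X$ is to replace $x$ by $X$, giving every point of $X$ the trace that $x$ had on the remaining points. Both classes are closed under inflation.

\begin{theorem}\label{half}
Every permutation or poset on $n\ge2$ points has a simple extension with at least three points in all, and at most $\lceil(n+1)/2\rceil$ additional points.
\end{theorem}

The factor $1/2$ arises because one new point can serve two intervals. The linking points of~\cite{BRV} already do this, and points that cut intervals of a permutation by position or by value are also used in~\cite{AAHP}. The simplification comes from applying the idea to two \emph{minimal} intervals, after which nothing has to be recorded about the extension that the induction supplies.

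\begin{lemma}\label{step}
Let $S$ be a simple permutation or poset with at least three points. Let $E$ be obtained by inflating two of its points by simple structures $X$ and $Y$ of the same class, each with at least two points. Then $E$ has a simple one-point extension.
\end{lemma}

\begin{proof}
We first add a point $z$ that splits both $X$ and $Y$. In a permutation, place $z$ between two points of $X$ in position and between two points of $Y$ in value. In a poset, we may assume that either $X<Y$ or $X$ and $Y$ are incomparable. Let $x$ be minimal in $X$. If $X<Y$, take $y$ maximal in $Y$, and put $z$ above the points $\le x$ and below the points $\ge y$; this is consistent since $x<y$. Otherwise take $y$ minimal in $Y$, and put $z$ above the points that are $\le x$ or $\le y$. With no further relations, $z$ is comparable with exactly one point of $X$ and exactly one point of $Y$.

Now let $I$ be a nontrivial interval of $E+z$. Partition $E$ into \emph{blocks}: $X$, $Y$ and singletons. Every transversal of the blocks is a copy of $S$. If $I$ meets two blocks, then it contains a whole transversal by Proposition~\ref{basic}(a). Changing one point of this transversal leaves at least two of its points in $I$, so $I$ contains the new point as well. Hence $E\subseteq I$, and $z\in I$ because $z$ splits $E$.

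It remains to exclude the case where $I$ meets just one block. Then $I$ is disjoint from $Y$, say, so all points of $I$ have the same trace on $Y$. As $z$ splits $Y$ and no point of $E\setminus Y$ does, $z\notin I$. So $I$ lies within a block, and $I=X$ by the simplicity of $X$. But $z$ splits $X$.
\end{proof}

We turn to the structures that have no two disjoint nontrivial intervals. A fuller account of how minimal intervals overlap in graphs is given in~\cite{BI1}; we need only the following.

\begin{lemma}\label{core}
If $|A|\ge2$ and any two nontrivial intervals of $A$ meet, then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] Some nontrivial interval $X$ is contained in every nontrivial interval.
\item[\textup{(ii)}] There is a three-point interval $K=\{a,b,c\}$ with $\tau(a,b)=\tau(a,c)=\tau(b,c)$, and every nontrivial interval contains at least two points of $K$.
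\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a minimal nontrivial interval, and suppose that a nontrivial interval $J$ does not contain $X$. Then $X\setminus J$, $X\cap J$ and $J\setminus X$ are nonempty, and they are intervals by Proposition~\ref{basic}(b). The first two are singletons by minimality, and the third is a singleton because it is disjoint from $X$. So $X=\{a,b\}$ and $J=\{b,c\}$, which gives the equalities of types, and $K=X\cup J$ is an interval. If a nontrivial interval $I$ had at most one point in $K$, then $K\setminus I$ would be a nontrivial interval disjoint from $I$.
\end{proof}

\begin{lemma}\label{base}
If $A$ is a permutation or poset, $|A|\ge2$, and any two nontrivial intervals of $A$ meet, then $A$ has a simple two-point extension.
\end{lemma}

\begin{proof}
Let $K$ be the triple in case (ii) of Lemma~\ref{core}, or in case (i) a pair of points of $X$, to be specified below. We add points $z$ and $w$ so that $K^+=K\cup\{z,w\}$ is simple. It is then enough to check two things about a nontrivial interval $I$ of the extension:
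\begin{enumerate}
\item[(A)] if $I$ contains $z$ or $w$, then it contains a second point of $K^+$;
\item[(B)] if $I$ contains both $z$ and $w$, then it is the whole extension.
\end{enumerate}
Indeed, if $I$ avoids $z$ and $w$, then it is an interval of $A$ and so contains two points of $K$. Together with (A), this gives $|I\cap K^+|\ge2$ in all cases. Hence $K^+\subseteq I$, and (B) applies.

\medskip
\noindent\emph{Permutations.} In case (i), take the two points of $K$ adjacent in position. Then $K$ occupies consecutive positions and has pattern $12$, $21$, $123$ or $321$. Insert a new minimum $z$ and a new maximum $w$ among these positions, so that $K^+$ is the simple permutation
\[
2413,\qquad 3142,\qquad 25314\qquad\text{or}\qquad 41352,
\]
respectively. The neighbours in position of $z$ and $w$ all lie in $K^+$, which gives (A). Since intervals are contiguous in value, (B) holds too.

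\medskip
\noindent\emph{Posets.} In case (i), take $K$ to be a comparable pair in $X$ if there is one. If there is none, every pair in $X$ is an interval, so $|X|=2$ and we take $K=X$. Write $K=\{a,c\}$ or $\{a,b,c\}$, ignoring $b$ below if it is absent. Then $K$ is an antichain or a chain, in the latter case labelled so that $a<b<c$. Moreover $K$ is an interval, except possibly when it is a two-point chain.

Let $D=\{t\in A:t<c\}$. Add a minimal point $z$ and a maximal point $w$ with exactly the following relations.
\begin{center}
\begin{tabular}{llll}
$K$ & points of $A$ below $w$ & points of $A$ above $z$ & \\ \hline
chain & $D\setminus\{b\}$ & $A\setminus D$ & $z,w$ incomparable\\
antichain & $D\cup(K\setminus\{c\})$ & $A\setminus(D\cup\{a\})$ & $z<w$
\end{tabular}
\end{center}
In each row the first set is closed downwards and the second is closed upwards: in the chain case no point lies strictly between $b$ and $c$, and in the antichain case every point of $K$ has $D$ as its set of predecessors. In the first row the two sets are disjoint. So the extension is a poset.

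The comparability graph of $K^+$ is the path $w,a,c,z$ in the chain case and the path $a,w,z,c$ in the antichain case, with $b$ joined to the two middle vertices if it is present. This graph is simple (for the vertex $b$, use Proposition~\ref{basic}(c)). An interval of a poset is an interval of its comparability graph, so $K^+$ is simple.

Every $t\in A\setminus K$ is comparable with exactly one of $z$ and $w$, which gives (B). If (A) fails, then some $t\in A\setminus K$ has the same trace as $z$ on $K^+\setminus\{z\}$, or the same trace as $w$ on $K^+\setminus\{w\}$. In the antichain case this is impossible, as $z$ and $w$ both split $K$ and $t$ does not. In the chain case, agreement with $z$ gives $t<c$ and hence $t<w$, while agreement with $w$ gives $t\not<c$ and hence $z<t$. Both are impossible, because $z$ and $w$ are incomparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
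We use induction on $n$. If any two nontrivial intervals of the given structure $A$ meet, then Lemma~\ref{base} applies, and $2\le\lceil(n+1)/2\rceil$.

Otherwise $A$ has disjoint minimal nontrivial intervals $X$ and $Y$, and these are simple by Proposition~\ref{basic}(b). Delete all of $X\cup Y$ except one point $x\in X$ and one point $y\in Y$. Between $2$ and $n-2$ points remain, so by induction they have a simple extension $S$ with $|S|\ge3$ and at most $\lceil(n-1)/2\rceil$ new points. Inflating $x$ by $X$ and $y$ by $Y$ in $S$ gives an extension of $A$, and by Lemma~\ref{step} one more point makes it simple.
\end{proof}

The bound is attained by the chain, and by the increasing permutation, $a_1<\dots<a_n$ with $n\ge3$. Given a simple extension with $m$ new points, adjoin a dummy point $a_0$ before everything and a dummy point $a_{n+1}$ after everything (in both orders, for a permutation). Each of the $n+1$ pairs $\{a_i,a_{i+1}\}$ must be split by a new point. For $1\le i<n$ the pair would otherwise be an interval, and for $i=0$ or $i=n$ the complement of $a_1$ or of $a_n$ in the extension would be one. The trace of a new point changes at most twice along $a_0,\dots,a_{n+1}$, so $2m\ge n+1$.

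\section{Relations with Higher Arity}\label{arity}

When a relation has three or more places, the extension can be chosen without looking at the structure.

\begin{theorem}
In a language containing a relation $R$ of arity $k\ge3$, every structure has a simple one-point extension.
\end{theorem}

\begin{proof}
Add a point $z$, and put a $k$-tuple containing $z$ into $R$ if and only if it has exactly two distinct entries. Leave the other relations unchanged. Suppose that $I$ is a nontrivial interval other than the ground set. Whether or not $z\in I$, we can choose distinct $x,y\in I$ and $t\notin I$ with $z\in\{x,t\}$. Then $(x,x,\dots,x,t)\in R$. However $(y,x,\dots,x,t)\notin R$, since this tuple contains $z$ and has three distinct entries. This is a contradiction.
\end{proof}

A structure on $n\ge3$ points with all relations empty is not simple, so this bound is also attained. This completes the proof of Theorem~\ref{main}.

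\section{Concluding Remarks}\label{remarks}

\paragraph{Online extensions.} For graphs and oriented graphs, the construction of Section~\ref{graphs} needs no knowledge of the vertices still to come. If the vertices are revealed one by one, then from the second vertex onwards we can maintain a simple extension within the optimal bound, without ever revising an earlier choice. The same holds for digraphs once the first three vertices are known.

\paragraph{Individual structures.} Our arguments concern the worst case for each finite $n$. They do not recover the exact values for individual structures found in~\cite{Moon,EHM,BI2,BIW}, nor the results on infinite structures in~\cite{EFHM,EHM,BIW}. It would be interesting to know whether the reduction of Section~\ref{posets} can be refined to give the exact number of points needed by a given permutation or poset.

\end{document}
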